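# A short proof of Brouwer's fixed-point theorem in synthetic Stone duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherubini, Coquand, Geerligs and Moeneclaey proved, in homotopy type theory extended by four axioms, that every function from the closed disc to itself has a fixed point. Their proof uses a theory of compact Hausdorff spaces, Čech cohomology and a localisation modality. We derive the theorem directly from the axioms, using one lemma about Boolean algebras and one telescoping sum. Continuity of the function is never assumed, proved or used. A short additional induction gives the theorem in every dimension.

## 1. Introduction

Synthetic Stone duality [1] is homotopy type theory with the four axioms recalled in Section 2. It is intended as an internal language for light condensed sets, and constructive models are given in [3]. The development in [1] culminates in the case $n=2$ of the following theorem. Write $\mathbb D^n=\{x\in\mathbb R^n : x_1^2+\dots+x_n^2\le 1\}$, where $n\ge1$.

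**Theorem 1 (Brouwer).** *In synthetic Stone duality, for every function $f:\mathbb D^n\to\mathbb D^n$ there exists $x\in\mathbb D^n$ with $f(x)=x$.*

The function is arbitrary, the fixed point is exact, and excluded middle is not available.

### Previous proofs

**The cohomological proof** [1] first develops open and closed propositions, overtly discrete types, Stone spaces and compact Hausdorff spaces. It proves that $H^1(S,\mathbb Z)=0$ for Stone spaces $S$, compares $H^1$ with Čech cohomology, and computes the cohomology of the interval. Following Shulman [4], it then localises at the interval to show that the disc does not retract onto the circle. An extension of the cohomological results to higher degrees is announced in [2].

**The route through constructive analysis** is more elementary. Hendtlass [5] showed that, in Bishop's constructive mathematics, Brouwer's theorem for uniformly continuous maps is equivalent to the lesser limited principle of omniscience (LLPO). There LLPO is equivalent to weak König's lemma (WKL), by Ishihara [6]. Kawai [7] recently proved the equivalence of Brouwer's theorem and WKL over a weaker base system. He obtains approximate fixed points from Sperner's lemma and a modulus of continuity. He then uses a consequence of WKL: a uniformly continuous real function on a compact metric space attains its minimum.

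To deduce Theorem 1 from these results, one must also derive LLPO or WKL from the axioms, and prove that every function on the disc is uniformly continuous. LLPO is proved in [1, §1.4]. Continuity of functions on the interval is proved in [1, §5], using the theory of compact Hausdorff spaces.

### What is new

The contribution is a simpler proof. We keep the pattern "approximate, then minimise" of [5, 7], with two changes.

1. We prove a minimum principle for *arbitrary* functions on a Stone space directly from the axioms (Lemma 2).
2. We apply it to a function of $2n$ points, one for each of the inequalities $x_i\le f_i(x)$ and $x_i\ge f_i(x)$, rather than to $\|x-f(x)\|$. Showing that $\|x-f(x)\|$ takes small values requires continuity. Showing that our function takes small values requires only a finite count (Lemma 3).

Together these changes remove the continuity theorem, the approximate fixed-point theorem and the passage through LLPO and WKL. Section 3 contains the whole proof for the disc, and Section 4 extends the count to all dimensions. From [1] we assume only the definitions and axioms. Its cohomology computations, which are of independent interest, are neither used nor reproved.

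Several ingredients are borrowed. Lemma 3 is a classical cubical relative of Sperner's lemma; see Kuhn [8], Kulpa [9] and Ivanov [10]. Our proofs of it are stripped-down forms of the argument by products of cubical cochains, developed in [10]. Letting the labelled vertices of a small cell merge into one point goes back to Knaster, Kuratowski and Mazurkiewicz [11]. The step in Lemma 2 that obtains a point from a nontrivial Boolean algebra is as in [1, §1.3].

## 2. The setting

"There exists" and "or" are propositionally truncated, as in [1]. We unpack such statements only while proving propositions. Choice over a finite set $\{1,\dots,m\}$ is provable by induction.

A Boolean algebra is *countably presented* if it has a presentation with countably many generators and relations. Its *spectrum* $\operatorname{Sp}(B)$ is the set of Boolean morphisms $B\to 2=\{0,1\}$. A *Stone space* is a type equivalent to such a spectrum. The axioms of [1, §1.2] are as follows.

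* **(A1) Stone duality.** For countably presented $B$, the evaluation map $B\to 2^{\operatorname{Sp}(B)}$ is an isomorphism.
* **(A2) Surjections are formal surjections.** A morphism $B\to C$ of countably presented algebras is injective if and only if $\operatorname{Sp}(C)\to\operatorname{Sp}(B)$ is surjective.
* **(A3) Local choice.** Let $P$ be a family of merely inhabited types over a Stone space $S$. Then there exist a countably presented $B$, a surjection $e:\operatorname{Sp}(B)\to S$, and an element of $\prod_{t:\operatorname{Sp}(B)}P(e(t))$.
* **(A4) Dependent choice.** For a sequence of surjections $E_{k+1}\to E_k$, the projection $\lim_k E_k\to E_0$ is surjective.

We use (A4) only through countable choice, which follows by taking $E_k=\prod_{j<k}P_j$.

By countable choice, the Cauchy and Dedekind reals agree. We use their basic constructive arithmetic, including maxima, square roots and geometric series, and the following facts [12, Chapter 2].

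* **(R1)** For every real $x$ there exists a sequence of rationals $r_k$ with $|x-r_k|\le 2^{-k}$.
* **(R2)** For every real $x$ and rational $\varepsilon>0$, we have $x\le\varepsilon$ or $x\ge-\varepsilon$. (Inspect the sign of a rational within $\varepsilon$ of $x$.)
* **(R3)** If $x\le\varepsilon$ for every rational $\varepsilon>0$, then $x\le0$. If $x\le 0\le x$, then $x=0$.

## 3. The proof

### 3.1. A minimum principle

This is the only place where we invoke the axioms.

**Lemma 2.** *Let $S$ be a Stone space and $h:S\to\mathbb R$ any function. Suppose that for every $k\in\mathbb N$ there exists $s$ with $h(s)\le 2^{-k}$. Then there exists $s$ with $h(s)\le 0$.*

*Proof.* By (R1) and (A3), there are a countably presented $B$, a surjection $e:\operatorname{Sp}(B)\to S$, and a sequence of functions $r_k:\operatorname{Sp}(B)\to\mathbb Q$ such that
$$|h(e(t))-r_k(t)|\le 2^{-k}\qquad\text{for all }t\text{ and }k.$$
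The order on $\mathbb Q$ is decidable, so (A1) gives elements $b_k\in B$ with
$$t(b_k)=0\iff r_k(t)\le 2\cdot 2^{-k}.$$
Let $C$ be the quotient of $B$ by the ideal generated by the $b_k$. It is countably presented: by countable choice, write each $b_k$ as a term in the generators of $B$, and add these terms to the relations.

Suppose that $0=1$ in $C$. Then $b_0\vee\dots\vee b_k=1$ in $B$ for some $k$. By the hypothesis and the surjectivity of $e$, there is $t$ with $h(e(t))\le2^{-k}$. For every $j\le k$ we have
$$r_j(t)\le 2^{-k}+2^{-j}\le 2\cdot2^{-j},$$
so $t(b_j)=0$. Hence $t(1)=0$, which is absurd.

Thus $0\ne1$ in $C$, which says that $2\to C$ is injective. Since $\operatorname{Sp}(2)$ is a point, (A2) shows that $\operatorname{Sp}(C)$ has a point. That is, there exists $t\in\operatorname{Sp}(B)$ with $t(b_k)=0$ for all $k$. Then $h(e(t))\le 3\cdot2^{-k}$ for all $k$, so $h(e(t))\le0$ by (R3). ∎

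### 3.2. A finite count

Let $K=[-1,1]^n$.

**Lemma 3.** *Divide $K$ into a grid of $N^n$ equal cubes, called cells, and let $V$ be the set of their vertices. Let $u_1,\dots,u_n:V\to\{0,1\}$ satisfy*
$$u_i(v)=0\ \text{ if } v_i=-1,\qquad u_i(v)=1\ \text{ if } v_i=1.$$
*Then there is a cell on whose vertices every $u_i$ takes both values.*

*Proof for $n=2$.* Give the directed grid edge from $v$ to $w$ the integer weight
$$\bigl(u_1(v)+u_1(w)\bigr)\bigl(u_2(w)-u_2(v)\bigr).$$
Reversing an edge changes the sign of its weight. So if we add the weights counterclockwise around every cell, the interior edges cancel, leaving the sum around the boundary of $K$.

The top and bottom sides contribute $0$, since $u_2$ is constant on each. The left side contributes $0$, since $u_1=0$ there. On the right side $u_1=1$, and the sum telescopes to $2(1-0)=2$.

Hence the sum around some cell is nonzero. On that cell $u_2$ is not constant, since otherwise each weight would vanish. Nor is $u_1$ constant, since otherwise the sum would telescope to $0$. ∎

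All case distinctions here concern finitely many integers, so the argument is constructive. The proof for general $n$ is in Section 4.

### 3.3. Zeros and fixed points

**Proposition 4 (Poincaré–Miranda).** *Let $F:K\to\mathbb R^n$ be any function such that, for each $i$, we have $F_i(x)\le0$ when $x_i=-1$ and $F_i(x)\ge0$ when $x_i=1$. Then there exists $x\in K$ with $F(x)=0$.*

*Proof.* For a tuple $z=(p_1,q_1,\dots,p_n,q_n)\in K^{2n}$, let $d(z)$ be the maximum of the sup-norm distances between its $2n$ points. Put
$$H(z)=\max\bigl\{\,d(z),\ F_1(p_1),\ -F_1(q_1),\ \dots,\ F_n(p_n),\ -F_n(q_n)\,\bigr\}.$$
If $H(z)\le0$, then all $2n$ points equal a single point $x$, and $F_i(x)\le0\le F_i(x)$ for every $i$. So it suffices to show that such a $z$ exists.

Fix $k$, put $\varepsilon=2^{-k}$, and divide $K$ into cells of side $\varepsilon$. For each of the finitely many vertices $v$ and each $i$, choose $u_i(v)\in\{0,1\}$ so that
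$$u_i(v)=0\ \Rightarrow\ F_i(v)\le\varepsilon,\qquad u_i(v)=1\ \Rightarrow\ F_i(v)\ge-\varepsilon.$$
To do so, take $0$ if $v_i=-1$, take $1$ if $v_i=1$, and otherwise use (R2). These cases are decidable because $v_i$ is rational.

By Lemma 3, a single cell has vertices $p_i,q_i$ with $u_i(p_i)=0$ and $u_i(q_i)=1$ for all $i$. They form a tuple $z$ with dyadic rational coordinates and $H(z)\le2^{-k}$.

The image of the map
$$2^{\mathbb N}\to[-1,1],\qquad \alpha\mapsto-1+\sum_{j\ge0}\alpha_j2^{-j}$$
contains every dyadic rational in $[-1,1]$. Indeed, $1$ comes from the constant sequence $1$, and the others come from finite binary expansions. Using this map in each of the $m=2n^2$ coordinates gives a map $\pi:(2^{\mathbb N})^m\to K^{2n}$ whose image contains every dyadic tuple.

The domain of $\pi$ is a Stone space, being the spectrum of the free Boolean algebra on $\{1,\dots,m\}\times\mathbb N$. We have shown that $H\circ\pi$ takes a value $\le2^{-k}$ for every $k$. By Lemma 2 it takes a value $\le 0$. ∎

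*Proof of Theorem 1.* Let $\rho(x)=x/\max(1,\|x\|)$, where $\|\cdot\|$ is the Euclidean norm. Then $\rho$ maps $K$ into $\mathbb D^n$ and fixes each point of $\mathbb D^n$.

Every coordinate of $f(\rho(x))$ lies in $[-1,1]$, so $F(x)=x-f(\rho(x))$ satisfies the hypothesis of Proposition 4. Hence there exists $x$ with $x=f(\rho(x))$. This $x$ lies in $\mathbb D^n$, so $\rho(x)=x$ and $f(x)=x$. ∎

This completes the proof for $n=2$, which is the theorem of [1].

## 4. All dimensions

Only the proof of Lemma 3 was specific to the plane.

*Proof of Lemma 3 for arbitrary $n$.* We work modulo $2$. A *$k$-face* is a $k$-dimensional face of a cell. For a $k$-face $\sigma$ with $k\ge1$, let $\partial\sigma$ be the formal sum of its $(k-1)$-faces. We extend $\partial$, and the functions $\varphi_k,\psi_k$ below, linearly to formal sums. For $k\ge2$ we have $\partial\partial\sigma=0$, because each $(k-2)$-face of $\sigma$ lies in exactly two of its $(k-1)$-faces.

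For a face $\tau$, let $u_i(\tau)$ be the value of $u_i$ at its coordinatewise least vertex. Put $\varphi_0(v)=1$ for every vertex $v$. For $1\le k\le n$, define recursively, on $(k-1)$-faces $\tau$ and $k$-faces $\sigma$,
$$\psi_k(\tau)=u_k(\tau)\,\varphi_{k-1}(\tau),\qquad \varphi_k(\sigma)=\psi_k(\partial\sigma).$$
Then $\varphi_k\circ\partial=0$. For $k=0$ this holds because an edge has two ends, and for $k\ge1$ because $\partial\partial=0$.

**Claim 1.** *If one of $u_1,\dots,u_k$ is constant on the vertices of a $k$-face $\sigma$, then $\varphi_k(\sigma)=0$.*

We use induction on $k$, the case $k=0$ being vacuous. If $u_i$ is constant on $\sigma$ for some $i<k$, then $\varphi_{k-1}$ vanishes on every $(k-1)$-face of $\sigma$, so $\varphi_k(\sigma)=0$. If $u_k$ has the constant value $c$ on $\sigma$, then $\varphi_k(\sigma)=c\,\varphi_{k-1}(\partial\sigma)=0$.

**Claim 2.** *Let $Q_k$ be the sum of all $k$-faces contained in the cube $[-1,1]^k\times\{1\}^{n-k}$. Then $\varphi_k(Q_k)=1$.*

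This holds for $k=0$, since $Q_0$ is one vertex. Let $k\ge1$. Interior faces cancel in pairs, so $\partial Q_k$ is the sum of the $(k-1)$-faces in the sides $x_i=\pm1$, $i\le k$, of this cube.

* On a side with $i<k$, the label $u_i$ is constant, so $\psi_k$ vanishes by Claim 1.
* On the side $x_k=-1$ we have $u_k=0$, so $\psi_k$ vanishes.
* On the side $x_k=1$ we have $u_k=1$, and the faces sum to $Q_{k-1}$.

Therefore $\varphi_k(Q_k)=\psi_k(\partial Q_k)=\varphi_{k-1}(Q_{k-1})=1$ by induction.

Since $Q_n$ is the sum of all cells, Claim 2 gives a cell $\sigma$ with $\varphi_n(\sigma)=1$. By Claim 1, no $u_i$ is constant on its vertices. ∎

Thus Proposition 4 and Theorem 1 hold for every $n\ge1$. The intermediate value theorem and the no-retraction theorem of [1, §6.5] also follow, the latter in every dimension.

**Corollary 5.**

1. *If $f:[0,1]\to[0,1]$ and $f(0)\le y\le f(1)$, then there exists $x$ with $f(x)=y$.*
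2. *No function $r$ from $\mathbb D^n$ to the unit sphere $\mathbb S^{n-1}\subseteq\mathbb R^n$ restricts to the identity on $\mathbb S^{n-1}$.*

*Proof.* For (1), apply Proposition 4 with $n=1$ to $F(x)=f((x+1)/2)-y$. For (2), Theorem 1 would give $x$ with $x=-r(x)$. Then $x\in\mathbb S^{n-1}$, so $r(x)=x$. Hence $x=0$, contradicting $\|x\|=1$. ∎

## 5. Comparison

The table lists what each proof must establish for the disc, starting from the four axioms.

| Task | Cohomological proof [1] | Route through [5, 6, 7] | This proof |
|---|---|---|---|
| Handle arbitrary functions | Theory of Stone and compact Hausdorff spaces | Uniform continuity of all functions on the disc | No separate step |
| Supply the topological obstruction | Čech comparison, cohomology of the interval, localisation of the circle, construction of a retraction | A Sperner-type lemma, then estimates with a modulus of continuity | One telescoping sum |
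| Obtain an exact point | Existence in a closed subset is stable under double negation | WKL, then the minimum principle for uniformly continuous functions | Lemma 2 |

One could shorten the middle route by substituting Lemmas 2 and 3 for their counterparts. It would still need the uniform continuity theorem in addition, to show that $\|x-f(x)\|$ takes small values. The function $H$ removes that step.

A classical example shows the difference. Take $n=1$, and let $F(x)=-1$ for $x<0$ and $F(x)=1$ otherwise. Then $|F|$ is constantly $1$, but $H$ takes arbitrarily small positive values, at pairs of nearby points on opposite sides of $0$. Every step of Section 3 applies to this $F$ except Lemma 2. So that lemma contains all of the non-classical content of the theorem.
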